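# Rate-Optimal Unbounded Error-Correcting Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**—A construction of binary unbounded codes whose redundancy is optimal up to an absolute constant factor is presented. An unbounded code of rate $R$ and distance $\varepsilon$ lets the receiver stop at any large time $t$ and recover the first $Rt$ message bits despite fewer than $\varepsilon t/2$ adversarial errors. Efremenko and Zamir placed the least possible redundancy $1-R$ between $\Omega(\sqrt{\varepsilon})$ and $O(\sqrt{\varepsilon\log\log(1/\varepsilon)})$. It is shown that the answer is $\Theta(\sqrt{\varepsilon})$, and that this remains true when insertions and deletions are allowed. The construction adapts the parallel concatenation used for rate-compatible polar codes. Each block has nested layers of information, and one short later transmission protects a layer in many earlier blocks at once. The encoder reads the message slightly ahead of time. This is shown to be necessary, and the optimal redundancy is determined, up to a constant factor, for every amount of lookahead.

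## I. Introduction

A block code is designed for a known length. Many transmissions have no such length, and the receiver may stop listening at any moment. Unbounded codes, proposed by Efremenko and Zamir [1], address this situation. An infinite message is mapped to an infinite codeword, and every long prefix of the codeword must protect a proportional prefix of the message against a fixed fraction of errors. Unlike tree codes [2], [3] and anytime codes [4], they place no requirement on the most recent message bits, and the noise is limited only by its total amount.

Serving all lengths at once has a price. Binary block codes of relative distance $\varepsilon$ need redundancy $\Theta(\varepsilon\log(1/\varepsilon))$. It was shown in [1] that linear unbounded codes need $\Theta(\sqrt{\varepsilon\log(1/\varepsilon)})$, that nonlinear codes achieve $O(\sqrt{\varepsilon\log\log(1/\varepsilon)})$, and that every code needs $\Omega(\sqrt{\varepsilon})$. The nonlinear construction rests on subset codes, in which a block carries a protected part and an unprotected part. To our knowledge, the gap between the last two bounds has remained open.

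Rate-compatible codes also serve many lengths, but with a fixed message. Hong, Hui and Marić [5], and independently Li et al. [6], built capacity-achieving rate-compatible codes from polar codes with nested information sets. In [5], each new transmission jointly encodes the layer between two consecutive information sets of all earlier blocks. The receiver decodes the new transmission first and uses the result as frozen bits in the earlier ones.

In this paper, we carry that idea over to adversarial errors and close the gap. We first construct a block code of rate nearly one with nested layers, in which the leading layers are inexpensive to protect. We then protect each layer by a later transmission shared by a group of blocks, with larger groups for more fragile layers. This gives redundancy $O(\sqrt{\varepsilon})$, even for edit distance. We also prove a new converse for encoders with limited lookahead, which our construction matches. The results concern rate only: the codes can be found by exhaustive search, and we do not give efficient algorithms for them.

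Section II contains definitions and two elementary lemmas. The nested block code is introduced in Section III. Section IV states the main results and explains the design, and Section V gives the construction and its decoder. Section VI compares the bounds. All proofs are collected in Section VII, and Section VIII lists what remains open.

## II. Preliminaries

Logarithms are to base two. We write $[n]=\{1,\ldots,n\}$, $a^n=(a_1,\ldots,a_n)$, and $a_I$ for the restriction of $a$ to an index set $I$. Throughout, $\varepsilon$ is smaller than a suitable absolute constant, and
$$\Lambda\triangleq\log(1/\varepsilon).$$

### A. Unbounded Codes

Let $d_H$ denote Hamming distance. Let $\mathrm{ed}(a,b)$ be the least number of insertions, deletions and substitutions that turn $a$ into $b$.

**Definition 1** ([1]). A map $C:\{0,1\}^{\mathbb N}\to\{0,1\}^{\mathbb N}$ is an *$(R,\varepsilon)$-unbounded code* if there is a $t_0$ such that, for all $t\ge t_0$ and all messages $v,\tilde v$,
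$$v^{\lfloor Rt\rfloor}\ne\tilde v^{\lfloor Rt\rfloor}\ \Longrightarrow\ d_H\big(C(v)^t,C(\tilde v)^t\big)\ge\varepsilon t. \tag{1}$$
It is an $(R,\varepsilon)$-unbounded code *for edit distance* if (1) holds with $\mathrm{ed}$ in place of $d_H$.

The second property is stronger, since $\mathrm{ed}\le d_H$ on strings of equal length.

**Definition 2.** A code has *lookahead* $L\ge0$ if, for all sufficiently large $t$, the prefix $C(v)^t$ is determined by $v^{\lfloor(1+L)t\rfloor}$. The value $L=\infty$ imposes no restriction, as in [1].

Let $\beta(\varepsilon,L)$ be the infimum of $1-R$ over $(R,\varepsilon)$-unbounded codes with lookahead $L$. Let $\beta_{\rm ed}(\varepsilon,L)\ge\beta(\varepsilon,L)$ be the same quantity for edit distance.

### B. Edit Distance and Checksums

**Lemma 1.**

(a) For real $0<r\le n$, at most $(22n/r)^r$ strings lie within edit distance $r$ of a given string of length $n$.

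(b) If $a$ and $b$ have equal length and $I$ is an interval, then $\mathrm{ed}(a_I,b_I)\le\mathrm{ed}(a,b)$.

(c) For integers $k,d\ge1$, there are $2^k$ strings of length $2k+18d$ with pairwise edit distance greater than $d$.

*Proof:* See Section VII-A.

We identify a binary string $U$ of length $n$ with the polynomial $U(\alpha)=\sum_{h=1}^nU_h\alpha^{h-1}$ over $\mathbb F_{2^m}$.

**Lemma 2.** Let $U\in\mathcal L\subseteq\{0,1\}^n$ with $n|\mathcal L|\le2^m$. Then there is an $\alpha\in\mathbb F_{2^m}$ such that $U'(\alpha)\ne U(\alpha)$ for all $U'\in\mathcal L\setminus\{U\}$.

*Proof:* See Section VII-A.

For the first such $\alpha$ in a fixed order, we call the $2m$-bit pair $(\alpha,U(\alpha))$ the *checksum of $U$ against $\mathcal L$*. Letting the encoder choose a fingerprint that separates its own word from all confusable words is a known device; see, e.g., [7].

## III. Nested Block Codes

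In [5], the layers of a block are sets of bit-channels. A linear choice of this kind cannot work here, because of the bound of [1] for linear codes. We use nested partitions of the cube instead. For $j\ge1$, let
$$\lambda_j\triangleq2^{j+2},\qquad\gamma_j\triangleq44\,\lambda_j2^{-\lambda_j}.$$

**Theorem 1.** Fix $J\ge1$. For every sufficiently large $\ell$, there are integers $k_1,\ldots,k_{J+1}\ge0$ and an injective map
$$\Phi:\{0,1\}^{k_1}\times\cdots\times\{0,1\}^{k_{J+1}}\to\{0,1\}^\ell$$
with the following properties.

- **(n.1)** $k_1+\cdots+k_{J+1}\ge\ell-(J+2)\log(2\ell+2)$.
- **(n.2)** $k_{j+1}+\cdots+k_{J+1}\le\gamma_j\ell$ for every $j\in[J]$.
- **(n.3)** Let $j\in[J]$, let $z$ be a string of length at most $2\ell$, and let $0\le w\le\ell$ be an integer. Among the tuples with $\mathrm{ed}(\Phi(u_1,\ldots,u_{J+1}),z)\le w$, the part $(u_1,\ldots,u_j)$ takes at most $(6\ell)^j\,2^{4\lambda_jw}$ values.

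*Proof:* See Section VII-B.

We call $u_j$ the $j$-th *layer*. The first $j$ layers contain all but $\gamma_j\ell$ of the information bits, and each error adds only $4\lambda_j$ bits of uncertainty about them. In an uncoded block, each error adds about $\log(\ell/w)$ bits. The partitions are obtained by random-shift clustering [8], in the form of the exponential race of [9].

## IV. Main Results

**Theorem 2.** Let $B$ be a power of four with $\varepsilon^{-1/2}\le B\le\varepsilon^{-3/4}$. There is an $(R,\varepsilon)$-unbounded code for edit distance with
$$R=1-15000\,\varepsilon B-16/B$$
and lookahead $16\Lambda/B$. If $B\ge\sqrt{\Lambda/\varepsilon}$, the code has lookahead $0$.

*Proof:* See Section VII-C.

**Theorem 3.** Every $(R,\varepsilon)$-unbounded code with lookahead $L$ and redundancy $\beta=1-R$ satisfies
$$\beta\ge\sqrt{\varepsilon/60}\qquad\text{and}\qquad\beta(L+\beta)\ge\varepsilon\Lambda/60.$$

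*Proof:* See Section VII-D.

The first inequality is due to [1], up to the constant. We include a proof because it shares its main step with the second, which is new. The two theorems match.

**Corollary 1.** Uniformly in $L\in[0,\infty]$, both $\beta(\varepsilon,L)$ and $\beta_{\rm ed}(\varepsilon,L)$ are
$$\Theta\!\left(\sqrt\varepsilon+\frac{\varepsilon\Lambda}{L+\sqrt{\varepsilon\Lambda}}\right). \tag{2}$$
In particular, the optimal rate of binary unbounded codes is $1-\Theta(\sqrt\varepsilon)$.

*Proof:* See Section VII-E.

### A. Main Idea

Near time $t$, the code must provide distance $d\approx\varepsilon t$. Suppose that it sends blocks of length $\ell$. It loses rate through the checks attached to each block, and through the bits that have been sent but are not yet protected. Protecting each block completely takes about $d\Lambda$ check bits. The loss is then $d\Lambda/\ell+\ell/t$, which is at best of order $\sqrt{\varepsilon\Lambda}$. To reach $\sqrt\varepsilon$, we may spend only $O(d)$ check bits per block and leave only $O(\ell)$ bits unprotected.

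The number $d$ bounds the errors in all blocks together. By (n.3), the uncertainty about the first $j$ layers is linear in the number of errors. Hence a checksum of $O(\lambda_jd)$ bits protects these layers in a whole group of blocks, whatever the size of the group. As in [5], we send one later transmission for the entire group. It carries a checksum of the layers rather than the layers themselves.

For layer $j$ we use groups of $4^{j-1}$ blocks. The check bits per block and the number of unprotected bits are then of order
$$d\sum_j\frac{\lambda_j}{4^{j-1}}=O(d)\qquad\text{and}\qquad\ell\Big(1+\sum_j4^j\gamma_j\Big)=O(\ell), \tag{3}$$
respectively. Both series converge, so the number of layers does not enter the rate.

Finally, the protected bits must always form a prefix of the message. We therefore assign message bits to layers in the order in which the layers become protected. The fragile layers of a block hold later message bits, which is why the encoder needs lookahead.

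### B. Example

We illustrate the schedule for $J=2$. Every block has three layers and is followed by a checksum of its first layer. Every fourth block is also followed by a checksum of the first two layers of the last four blocks. Every sixteenth block is also followed by a checksum of everything sent so far.

Suppose that the receiver stops just after the checksum of block 23, and works backward.

1. The checksums after blocks 23, 22 and 21 give the first layers of these blocks.
2. The second checksum after block 20 gives the first two layers of blocks 17–20.
3. The third checksum after block 16 gives blocks 1–16 completely.

Only the second layers of three blocks and the third layers of seven blocks are missing. They contain at most $3\ell+7\gamma_2\ell<3.1\ell$ bits, and these bits come later in the message than all the recovered ones.

## V. General Code Construction

### A. Parallel Concatenated Unbounded Codes

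Fix $\varepsilon$ and $B$ as in Theorem 2. Let $J$ be the least integer with $4^J\ge\Lambda$, and let $G=4^J$. Then $\Lambda\le G<4\Lambda$, and $G$ divides $B$.

The codeword $x$ is a sequence of *epochs* $i=i_0,i_0+1,\ldots$, where $i_0$ is sufficiently large in terms of $\varepsilon$ and $B$. Epoch $i$ has parameters
$$\ell_i=2^i/B,\qquad d_i=\lceil\varepsilon2^{i+3}\rceil.$$
Within one epoch we omit the index $i$, and we set
$$m_j=5\lambda_jd\quad(j\in[J]),\qquad m_{J+1}=2Gd.$$

**Definition 3.** An epoch consists of $B$ data blocks, interleaved with check fields as follows.

- **(c.1)** Block $b\in[B]$ is $\Phi(u_{b,1},\ldots,u_{b,J+1})$, where $\Phi$ is the code of Theorem 1 of length $\ell$. For each $j\in[J+1]$, the blocks are divided into consecutive *level-$j$ groups* of $4^{j-1}$ blocks. The last block of each such group is followed by a *level-$j$ field*. Fields that follow the same block appear in increasing order of level.

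- **(c.2)** For a field of level $j\le J$, let $I$ be the interval from the first to the last data symbol of its group. Let $U$ be the concatenation of layers $1,\ldots,j$ of the blocks in the group. Call a word indexed by $I$ *admissible* if it has a codeword of $\Phi$ at the position of each data block. Let $\mathcal L$ be the set of values of $U$ carried by the admissible words within edit distance $d$ of $x_I$.

- **(c.3)** A field of level $J+1$ is called *global*. For it, $I$ consists of all earlier positions, including those of earlier epochs, and $U=x_I$. The set $\mathcal L$ consists of all words of length $|I|$ within edit distance $d$ of $x_I$. Every word of that length is admissible.

- **(c.4)** A level-$j$ field carries the checksum of $U$ against $\mathcal L$ over $\mathbb F_{2^{m_j}}$, encoded with the code of Lemma 1(c) for $k=2m_j$ and distance greater than $d$. Its length is $4m_j+18d$.

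Section VII-C verifies that the checksums exist. Each field is a function of the symbols before it, so the definition is not circular.

The *release time* of $u_{b,j}$ is the last position of the level-$j$ field of the group containing $b$. Release times do not depend on the message. We order all layers of all epochs by release time, break ties in a fixed way, and fill the layers with consecutive message bits. Let $K(t)$ be the number of bits released by time $t$. By construction, these are the first $K(t)$ bits of the message.

### B. Sequential Decoding

Let $t$ lie in an epoch $i>i_0$, and suppose that $y^t$ differs from $x^t$ in fewer than $\varepsilon t/2$ positions. The receiver proceeds as in Algorithm 1.

> **Algorithm 1** (backward decoding)
>
> For each complete field in $y^t$, from the last one backward:
>
> 1. Decode the field to a pair $(\alpha,\sigma)$.
> 2. List the values of $U$ carried by admissible words within Hamming distance $d/2$ of $y_I$.
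> 3. Keep the value with $U(\alpha)=\sigma$, and record its layers.
> 4. If the field is global, stop and output the first $K(t)$ message bits.

The decoded field plays the role of the frozen bits in [5]. We show in Section VII-C that $\varepsilon t\le d$ for every field visited, so Step 1 succeeds. The list in Step 2 contains the true value and is a subset of $\mathcal L$, so Step 3 keeps exactly the true value. For fewer than $\varepsilon t/2$ arbitrary edits, minimum-distance decoding succeeds by Theorem 2.

## VI. Comparison with Known Bounds

Table I summarizes the results. By (2), redundancy $O(\sqrt\varepsilon)$ is possible exactly when the lookahead is $\Omega(\sqrt\varepsilon\,\Lambda)$. Without lookahead, nonlinear codes are no better in order than linear ones.

**Table I.** Optimal redundancy of binary unbounded codes

| Class of codes | Redundancy $1-R$ | Source |
|---|---|---|
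| Linear | $\Theta(\sqrt{\varepsilon\Lambda})$ | [1] |
| General, previous bounds | $\Omega(\sqrt\varepsilon)$ and $O(\sqrt{\varepsilon\log\Lambda})$ | [1] |
| General, Hamming or edit distance | $\Theta(\sqrt\varepsilon)$ | Corollary 1 |
| Lookahead $\sqrt{\varepsilon\Lambda}\le L\le\sqrt\varepsilon\,\Lambda$ | $\Theta(\varepsilon\Lambda/L)$ | Corollary 1 |
| Lookahead $0$ | $\Theta(\sqrt{\varepsilon\Lambda})$ | Corollary 1 |

## VII. Proofs

### A. Proofs of Lemmas 1 and 2

*Lemma 1(a).* Let $h=\lfloor r\rfloor$. The case $h=0$ is trivial. Otherwise, a string within distance $h$ is produced by a left-to-right script with $n+h$ slots. At most $h$ slots hold one of the four operations delete, substitute, insert 0 and insert 1. The other slots copy a symbol, and do nothing once the input is exhausted. The number of scripts is at most
$$4^h\sum_{g\le h}\binom{n+h}{g}\le\Big(\frac{4e(n+h)}{h}\Big)^h\le\Big(\frac{22n}{h}\Big)^h.$$
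The claim follows because $(22n/r)^r$ is increasing on $(0,n]$.

*Lemma 1(b).* Write $a=a'a_Ia''$. An optimal alignment splits $b$ as $b'\hat b\,b''$, with costs $w',w,w''$ on the three parts. The lengths of $a'$ and $b'$ differ by at most $w'$, and those of $a''$ and $b''$ by at most $w''$. Since $|a|=|b|$, the endpoints of $\hat b$ and $b_I$ in $b$ differ by at most $w'$ on the left and $w''$ on the right. Hence
$$\mathrm{ed}(a_I,b_I)\le w+\mathrm{ed}(\hat b,b_I)\le w+w'+w''=\mathrm{ed}(a,b).$$

*Lemma 1(c).* Let $n=2k+18d$. We have $\log(22y)\le y/2$ for $y\ge18$. By (a), a ball of radius $d$ therefore contains at most $2^{n/2}$ strings. Greedy selection gives at least $2^{n/2}\ge2^k$ codewords.

*Lemma 2.* For each $U'\ne U$, the difference $U'-U$ is a nonzero polynomial with fewer than $n$ roots. Thus fewer than $2^m$ values of $\alpha$ are excluded. ∎

### B. Proof of Theorem 1

Let $V=\{0,1\}^\ell$.

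**Step 1: one partition.** Fix $j\in[J]$ and write $\lambda=\lambda_j$. Let $\{T_c\}_{c\in V}$ be independent exponential random variables of mean one. For $a\in V$ and any string $z$, define
$$f_j(a)=\arg\min_{c\in V}T_c\,2^{\lambda\,\mathrm{ed}(a,c)},\qquad Z(z)=\sum_{c\in V}2^{-\lambda\,\mathrm{ed}(z,c)},$$
and let $\mu(a)$ be the value of the minimum. Then $\mu(a)$ is exponential with rate $Z(a)\ge1$, and
$$\Pr(f_j(a)=c)=2^{-\lambda\,\mathrm{ed}(a,c)}/Z(a). \tag{4}$$

We first show that few values of $f_j$ occur near any string. With probability at least $1-2^\ell e^{-\ell}$, we have $\mu(a)\le\ell/Z(a)$ for all $a\in V$. Suppose that this holds and that $\mathrm{ed}(a,z)\le w$. The triangle inequality gives $Z(z)\le2^{\lambda w}Z(a)$, and $c=f_j(a)$ satisfies
$$T_c\,2^{\lambda\,\mathrm{ed}(z,c)}\le2^{\lambda w}\mu(a)\le\frac{\ell\,2^{2\lambda w}}{Z(z)}. \tag{5}$$
Let $N(z,w)$ be the number of $c\in V$ for which the leftmost term of (5) is at most the rightmost. It is a sum of independent indicators. Since $\Pr(T_c\le\theta)\le\theta$, its mean is at most $\nu=\ell\,2^{2\lambda w}$. Therefore
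$$\Pr\big(N(z,w)\ge6\nu\big)\le2^{-6\nu}\,\mathbb E\,2^{N(z,w)}\le2^{-6\nu}e^{\nu}\le2^{-4\ell}.$$
There are fewer than $2^{2\ell+1}(\ell+1)$ pairs $(z,w)$ with $|z|\le2\ell$ and $0\le w\le\ell$. Thus, with probability tending to one as $\ell\to\infty$, all these pairs satisfy
$$\big|\{f_j(a):a\in V,\ \mathrm{ed}(a,z)\le w\}\big|\le6\ell\,2^{2\lambda_jw}. \tag{6}$$

Next we show that most strings are close to their images. Let $\rho_j=44\cdot2^{-\lambda_j}<1$, so that $22/\rho_j=2^{\lambda_j-1}$. By (4) and Lemma 1(a),
$$\Pr\big(\mathrm{ed}(a,f_j(a))>\rho_j\ell\big)\le\sum_{\rho_j\ell<r\le\ell}\Big(\frac{22\ell}{r}\Big)^r2^{-\lambda_jr}\le\sum_{r>\rho_j\ell}2^{-r}\le2^{1-\rho_j\ell}.$$

**Step 2: nesting.** Carry out Step 1 for each $j\in[J]$. Let $V'$ be the set of $a\in V$ with $\mathrm{ed}(a,f_j(a))\le\rho_j\ell$ for all $j$. By Markov's inequality, $|V'|\ge2^{\ell-1}$ with probability tending to one. Fix an outcome in which this bound holds and (6) holds for every $j$.

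Form a tree with root $V'$. Its nodes at depth $j\in[J]$ are the nonempty classes of $V'$ under the map $(f_1,\ldots,f_j)$. Its leaves, at depth $J+1$, are the elements of $V'$. A node at depth $j$ lies in a ball of radius $\rho_j\ell$, so the number of leaves below it is at most
$$(22/\rho_j)^{\rho_j\ell}\le2^{\gamma_j\ell}. \tag{7}$$
Since $2(\lambda_1+\cdots+\lambda_j)\le4\lambda_j$, inequality (6) shows that the leaves within distance $w$ of $z$ have at most
$$(6\ell)^j\,2^{4\lambda_jw} \tag{8}$$
distinct ancestors at depth $j$.

**Step 3: making the tree regular.** We prune the tree for $j=J+1,J,\ldots,1$, in this order. At the start of round $j$, all remaining nodes of depth $j$ have the same number of leaves.

Classify the remaining nodes of depth $j-1$ by the integer part of the logarithm of their number of children. There are at most $\ell+1$ classes. Keep the class with the most leaves, and let $k_j$ be its value. Keep exactly $2^{k_j}$ children of each node in this class, and delete all nodes left without leaves. The round reduces the number of leaves by a factor of at most $2(\ell+1)$, and it establishes the hypothesis of the next round.

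In the final tree, label the children of each node of depth $j-1$ by $\{0,1\}^{k_j}$. Let $\Phi$ map a sequence of labels to its leaf. The number of leaves is at least $2^{\ell-1}/(2\ell+2)^{J+1}$, which gives (n.1). Pruning preserves (7) and (8), which give (n.2) and (n.3). ∎

### C. Proof of Theorem 2

We take $i_0$ so large that Theorem 1 applies in every epoch, and that
$$d\le9\varepsilon2^i,\qquad(J+2)\log(2\ell+2)\le d,\qquad2^{i+2}\le2^d, \tag{9}$$
$$G\ell\,\big[(2d+1)^3(6\ell)^J\big]^G\le2^d. \tag{10}$$
This is possible because $\ell$ and $d$ are both proportional to $2^i$, up to rounding, while $J$ and $G$ are fixed. Since $\varepsilon B\le\varepsilon^{1/4}$ and $\varepsilon$ is small, we also have $400d\le\ell$.

**Step 1: lengths.** A field of level $j\le J$ has length at most $23\lambda_jd$, and a global field has length at most $26Gd$. Hence the fields of one level-$(J+1)$ group and its subgroups have total length at most
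$$G\Big(\sum_{j=1}^J\frac{23\lambda_j}{4^{j-1}}+26\Big)d\le(368+26)\,Gd\le400\,Gd\le G\ell. \tag{11}$$
The length of epoch $i$ is thus between $2^i$ and $2^{i+1}$. The epoch ends at or before position $2^{i+2}$, and every position $t$ in an epoch $i>i_0$ satisfies
$$2^{i-1}<t\le2^{i+2}. \tag{12}$$

**Step 2: the checksums exist.** By Lemma 2, it suffices to show that $|U|\,|\mathcal L|\le2^{m_j}$, where $|U|$ is the length of $U$.

Let $j\le J$, and let $a$ be an admissible word with $\mathrm{ed}(a,x_I)\le d$. An optimal alignment matches each data block $b$ of $a$ with a substring $z_b$ of $x_I$ at some cost $w_b$, and $\sum_bw_b\le d$. Each endpoint of $z_b$ is within $d$ of the corresponding endpoint of the block, and $|z_b|\le\ell+d\le2\ell$. There are therefore at most $(2d+1)^3$ choices of $(z_b,w_b)$ for each of the at most $G$ blocks. Applying (n.3) to every block gives
$$|\mathcal L|\le\big[(2d+1)^3(6\ell)^J\big]^G\,2^{4\lambda_jd}.$$
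Since $|U|\le G\ell$, inequality (10) yields $|U|\,|\mathcal L|\le2^{(4\lambda_j+1)d}\le2^{m_j}$.

For a global field, $d\le|I|\le2^{i+2}$. Lemma 1(a) and (9) give
$$|U|\,|\mathcal L|\le2^{i+2}(11/\varepsilon)^d\le2^{(\Lambda+5)d}\le2^{2Gd}.$$

**Step 3: distance.** Let $t$ lie in an epoch $i>i_0$. Let $x=C(v)$ and $\tilde x=C(\tilde v)$ satisfy $\mathrm{ed}(x^t,\tilde x^t)<\varepsilon t$. By (12),
$$\varepsilon t\le d_{i-1}\le d_i.$$

Consider any field of epoch $i-1$ or $i$ that ends by time $t$, and let $d$ be the parameter of its epoch. By Lemma 1(b), the two versions of the field are within edit distance $d$. They are therefore equal, and they carry the same checksum $(\alpha,\sigma)$.

Let $U$ and $\tilde U$ be the strings protected by this field in $x$ and $\tilde x$. Lemma 1(b) also gives $\mathrm{ed}(x_I,\tilde x_I)\le d$, so $\tilde U$ belongs to the set $\mathcal L$ of $x$. As $\tilde U(\alpha)=\sigma=U(\alpha)$, the choice of $\alpha$ forces $\tilde U=U$.

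Apply this to the last global field of epoch $i-1$. Since $\Phi$ is injective, all layers of the epochs before $i$ agree. Applying it to the fields of epoch $i$ shows that the other layers released by time $t$ agree as well. Hence
$$v^{K(t)}=\tilde v^{K(t)}. \tag{13}$$

**Step 4: rate.** We bound $t-K(t)$ for $t$ in an epoch $i>i_0$. It has three contributions.

- The fields, and the excess of $\ell$ over $k_1+\cdots+k_{J+1}$, cost at most $401d$ per block on average, by (11), (n.1) and (9). Over all epochs up to $i$, this is at most $401\cdot9\,\varepsilon B\,2^{i+1}$.
- At most one block is incomplete. It costs at most $\ell_i$.
- The complete blocks whose $j$-th layer is not yet released all lie in one level-$j$ group of epoch $i$. By (n.2), the unreleased layers of complete blocks hold at most
$$\ell_i+\sum_{j=1}^J4^j\gamma_j\,\ell_i\le7\ell_i$$
bits, since $\sum_{j\ge1}4^j\gamma_j=5.5+0.171875+\cdots<6$.

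Using $2^i<2t$, we obtain
$$t-K(t)\le\big(14436\,\varepsilon B+16/B\big)\,t.$$
Thus $K(t)\ge Rt$. Together with (13), this proves (1) for edit distance.

**Step 5: lookahead.** Let $t'$ be the first position at or after $t$ at which a global field ends. By (11), $t'-t\le2G\ell_i$. The layers released by time $t'$ are exactly the layers of the blocks before $t'$. Hence $x^{t'}$, and with it $x^t$, is determined by $v^{K(t')}$.

The level-1 fields of epoch $i-1$ occupy at least $18Bd_{i-1}\ge72\,\varepsilon B\,2^i$ positions. Therefore
$$K(t')\le t+2^i\big(2G/B-72\,\varepsilon B\big).$$
Since $G<4\Lambda$ and $2^i<2t$, the right side is at most $(1+16\Lambda/B)\,t$. If $B\ge\sqrt{\Lambda/\varepsilon}$, it is at most $t$. ∎

### D. Proof of Theorem 3

Both inequalities are trivial if $\beta>1/100$. Lowering $R$ preserves (1), so a code with $\beta<\varepsilon$ would give one with $\beta=\varepsilon$, which the first inequality excludes. We may therefore assume $\varepsilon\le\beta\le1/100$.

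Fix a large $n$. Let the first $n$ message bits be uniform and the others zero. Let $X$ be the codeword, let $F_t$ denote the first $\lfloor Rt\rfloor$ message bits, and put
$$r(t)=t-H(X^t),\qquad w=\lfloor\varepsilon n/5\rfloor.$$
The function $r$ is nonnegative and nondecreasing. For $n/2\le t\le n$, property (1) makes $F_t$ a function of $X^t$. Consequently,
$$r(n)\le\beta n+1,\qquad H(X^t\mid F_t)\le\beta n+1. \tag{14}$$

Now let $Y$ be a random word that differs from $X^t$ in at most $w$ positions, all of them in $(s,t]$. Since $2w<\varepsilon t$, the word $Y$ determines $F_t$. Also $H(Y)\le H(X^s)+t-s$, which we write as
$$r(t)-r(s)\ge H(Y)-H(X^t). \tag{15}$$

**First inequality.** Let $k=\lceil2(\beta n+1)/w\rceil$ and $m=kw$. Then $m\le3\beta n$ for large $n$. Divide $(t-m,t]$ into $k$ intervals of length $w$. By the chain rule and (14), one of these intervals $I$ satisfies
$$H\big(X_I\mid X_{[t]\setminus I},F_t\big)\le\frac{H(X^t\mid F_t)}{k}\le\frac w2.$$
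Obtain $Y$ from $X^t$ by replacing $X_I$ with independent uniform bits. Then
$$H(Y)=H(F_t)+H\big(X_{[t]\setminus I}\mid F_t\big)+w\ge H(X^t)+w/2.$$
By (15), $r(t)-r(t-m)\ge w/2$. We sum this over the values $t=n,n-m,n-2m,\ldots$ that are at least $n/2$. There are at least $n/(2m)\ge1/(6\beta)$ of them, so
$$\beta n+1\ge\frac{w}{12\beta}.$$
Letting $n\to\infty$ gives $\beta^2\ge\varepsilon/60$.

**Second inequality.** If $L>1/100$, it follows from the first inequality because $\varepsilon$ is small. Otherwise, let $a=\lceil(L+\beta)n\rceil$. For $n/2\le t\le n$,
$$(1+L)(t-a)\le t-a+Ln\le t-\beta n\le Rt.$$
By the lookahead assumption, $X^{t-a}$ is a function of $F_t$.

Let $E$ be independent of the message and uniform over the patterns of weight $w$ supported on $(t-2a,t-a]$. Put $Y=X^t\oplus E$. The word $Y$ determines $F_t$, hence $X^{t-a}$, hence $E$, and hence $X^t$. It follows that
$$H(Y)-H(X^t)=\log\binom aw\ge w\log\frac aw\ge\frac{w\Lambda}{3}.$$
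The last step uses $a/w\ge5\beta/\varepsilon\ge\varepsilon^{-1/3}$, which holds by the first inequality.

By (15), $r(t)-r(t-2a)\ge w\Lambda/3$. Summing over $t=n,n-2a,\ldots$ as before gives
$$\beta n+1\ge\frac{n\,w\Lambda}{12a}.$$
Letting $n\to\infty$ gives $\beta(L+\beta)\ge\varepsilon\Lambda/60$. ∎

### E. Proof of Corollary 1

For the lower bound, Theorem 3 gives $\beta\ge\sqrt{\varepsilon/60}$. If $\beta\ge\sqrt{\varepsilon\Lambda}$, then $\beta$ is also at least the second term of (2). Otherwise, Theorem 3 gives
$$\beta\ge\frac{\varepsilon\Lambda}{60\,(L+\sqrt{\varepsilon\Lambda})}.$$

For the upper bound, we apply Theorem 2 in two cases.

- If $L\le\sqrt{\varepsilon\Lambda}$, let $B$ be the least power of four with $B\ge\sqrt{\Lambda/\varepsilon}$. The code has lookahead $0$ and redundancy $O(\sqrt{\varepsilon\Lambda})$.
- If $L>\sqrt{\varepsilon\Lambda}$, let $B$ be the least power of four with $B\ge\max\{\varepsilon^{-1/2},16\Lambda/L\}$. The code has lookahead $L$ and redundancy $O(\sqrt\varepsilon+\varepsilon\Lambda/L)$.

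In both cases $B\le64\sqrt{\Lambda/\varepsilon}\le\varepsilon^{-3/4}$, and the redundancy is within an absolute constant factor of (2). ∎

## VIII. Conclusion

The optimal rate of binary unbounded codes has been shown to be $1-\Theta(\sqrt\varepsilon)$, for Hamming distance and for edit distance. The construction combines nested layers with later transmissions that are shared by many blocks, following the design of rate-compatible polar codes in [5]. A converse shows that its lookahead is of optimal order, and the two bounds give the full tradeoff between redundancy and lookahead up to constant factors. The leading constant is not determined here. It also remains open whether redundancy $O(\sqrt\varepsilon)$ can be attained with polynomial-time encoding and decoding.
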